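\documentclass[11pt,reqno]{amsart}

\usepackage[T1]{fontenc}
\usepackage{lmodern}
\usepackage{amsmath,amssymb,amsthm,mathtools}
\usepackage{tikz-cd}
\usepackage{enumitem}
\usepackage[margin=1.1in]{geometry}
\usepackage[hidelinks]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{example}[theorem]{Example}
\numberwithin{equation}{section}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\F}{\mathbb{F}}
\newcommand{\Aff}{\mathbb{A}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\Gm}{\mathbb{G}_m}
\newcommand{\MS}{\mathbf{MS}}
\newcommand{\SH}{\mathbf{SH}}
\newcommand{\Sm}{\mathbf{Sm}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cQ}{\mathcal{Q}}
\newcommand{\fX}{\mathfrak{X}}
\newcommand{\fY}{\mathfrak{Y}}
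\newcommand{\fV}{\mathfrak{V}}
\newcommand{\hS}{\widehat{S}}
\newcommand{\tM}{\widetilde{M}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\id}{\mathrm{id}}
\newcommand{\et}{\text{\rm\'et}}
\DeclareMathOperator{\Spec}{Spec}
\DeclareMathOperator{\Spf}{Spf}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\map}{map}
\DeclareMathOperator{\fib}{fib}
\DeclareMathOperator{\cofib}{cofib}
\DeclareMathOperator{\Res}{Res}
\DeclareMathOperator{\Bl}{Bl}

\title[Localization with finite coefficients]
{The localization theorem for motivic spectra\\
with finite coefficients at the residue characteristic}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Let $S$ be a noetherian scheme, $Z$ a closed subscheme, and $n\geq2$
an integer such that $2n$ is invertible outside $Z$. We show that,
after $n$-completion, the category of non-$\Aff^1$-invariant motivic
spectra over $S$ is glued from the Morel--Voevodsky category of
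$S\setminus Z$ and the category of motivic spectra over the formal
completion of $S$ along $Z$. The integer $n$ need not be invertible
on $Z$.
\end{abstract}

\maketitle

\section{Introduction}\label{intro}

Let $S$ be a scheme. Annala, Hoyois and Iwasa
\cite{AI22,AHI25,AHI24} constructed a stable $\infty$-category
$\MS(S)$ of motivic spectra in which the affine line is not
contracted. Its $\Aff^1$-invariant objects form the Morel--Voevodsky
category $\SH(S)$. It also contains algebraic $K$-theory and the
$p$-adic theories that $\SH(S)$ misses, such as syntomic and
prismatic cohomology.

The localization theorem \cite[\S3, Theorem~2.21]{MV99} says that
$\SH(S)$ is glued from $\SH(Z)$ and $\SH(S\setminus Z)$ for a closed
subscheme $Z$. This is false for $\MS(S)$ and for its logarithmic
variant; see \cite[Introduction]{AHI24} and \cite[\S11]{P26}. The
recent construction of six operations on $\MS$ in \cite{Six26} has to
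work without it. We show that the theorem holds with finite
coefficients once $Z$ is replaced by the formal completion $\hS$ of
$S$ along $Z$. Let $\MS(\hS)$ be defined like $\MS(S)$, from smooth
formal schemes. Completion induces an adjunction
\[
 c^*\colon\MS(S)\rightleftarrows\MS(\hS)\colon c_* .
\]

\begin{theorem}\label{main}
Let $Z\subset S$ be a closed subscheme with open complement
$j\colon U\to S$. Assume that $S$ is noetherian, or that $Z$ is an
effective Cartier divisor. Let $n\geq2$ be an integer such that $2n$
is invertible on $U$.
\begin{enumerate}[label=\textup{(\arabic*)}]
\item We have $\MS(U)^\wedge_n=\SH(U)^\wedge_n$.
\item The functor $c_*\colon\MS(\hS)^\wedge_n\to\MS(S)^\wedge_n$ is
fully faithful, and its essential image is the kernel of $j^*$.
\item For every $E\in\MS(S)$, there is a cofiber sequence
\[
 j_\sharp j^*E/n\longrightarrow E/n\longrightarrow c_*c^*E/n .
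\]
\end{enumerate}
Thus $\MS(S)^\wedge_n$ is a recollement of $\SH(U)^\wedge_n$ and
$\MS(\hS)^\wedge_n$.
\end{theorem}

For example, $\MS(\Z_p)^\wedge_p$ is glued from $\SH(\Q_p)^\wedge_p$
and $\MS(\Spf\Z_p)^\wedge_p$ for every prime $p$. Hence a $p$-complete
motivic spectrum over $\Z_p$ that vanishes on the generic fiber
extends uniquely to all smooth formal schemes, whether or not they are
algebraizable. No boundedness, orientation or transfers are assumed.
The gluing functor sends \'etale cohomology to $p$-adic nearby cycles
(Proposition~\ref{nearby}). The theorem also gives Beauville--Laszlo
gluing modulo $n$ for every motivic spectrum over an excellent ring,
including the sphere and algebraic cobordism (Corollary~\ref{gluing}).

The theorem becomes false with integral coefficients, with $Z$ in
place of $\hS$, or without an invertibility hypothesis on $U$
(Example~\ref{necessary}). We do not know whether $2n$ can be replaced
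by $n$ in that hypothesis. The two conditions agree when $S$ is a
$\Z_{(p)}$-scheme and $n$ is a power of $p$.

On the formal side, a motive with finite coefficients is determined by
an explicit finite thickening of the special fiber.

\begin{theorem}\label{congruence}
Let $S$ be flat over $\Z_{(p)}$, let $Z=V(p)$, and let $r\geq1$. Put
$s=r+1$ if $p$ is odd and $s=r+3$ if $p=2$. Let $\fX$ and $\fY$ be
smooth formal $\hS$-schemes, and suppose that $\fX$ is covered by $e$
affine opens which are \'etale over affine spaces. If $\fX$ and $\fY$
are isomorphic over $S$ modulo $p^{2es+1}$, then
\[
 M(\fX)/p^r\simeq M(\fY)/p^r\quad\text{in }\MS(\hS).
\]
\end{theorem}

Our starting point is Matsumoto's theorem \cite{M26} that, over a
field of characteristic zero, effective motives with modulus and
effective Voevodsky motives agree with $\Z/n\Z$-coefficients.
Theorem~\ref{main}(1) is its analogue for motivic spectra. It amounts
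to the invertibility of $n$ on the reduced affine line, a question
studied by Burghardt \cite{B26}, and we claim no novelty for it.
The new assertions are (2) and (3), which describe what takes the
place of such a comparison when $n$ is not invertible on the base.

For $\Aff^1$-invariant motives, a formal scheme and its special fiber
have the same category, by a theorem of Ayoub; see \cite{AGV22}.
Vezzani \cite{V18} compared overconvergent and rigid analytic motives
by approximating morphisms up to homotopy. Both results use a
contractible interval. Logarithmic motives of formal schemes are
studied in \cite{BLMP23}. For particular cohomology theories,
henselization and completion are compared by the Fujiwara--Gabber
theorem \cite{F95} and by the $p$-adic continuity of $K$-theory
\cite[\S5]{CMM21}. Theorem~\ref{main}(2) is a comparison of this kind
for the whole category.

The proof rests on an integral identity. Let $\mu_a$ denote
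multiplication by $a$ on $\Aff^1$, and put
$\lambda_n=2n\prod_{p\mid 2n}p$. We construct an endomorphism
$\beta_n$ of $M(\Aff^1)$ with
\begin{equation}\label{introidentity}
 n\beta_n=\mu_{\lambda_n}-\mu_0\quad\text{in }\MS(\Z).
\end{equation}
The idea of extracting a root of $1-t$ is taken from \cite{M26}; in
$K$-theory it goes back to Weibel's use of Witt vectors \cite{W81}.
Here there is no modulus, so the root cannot be truncated. We rescale
$t$ until the root exists on an \'etale neighborhood over $\Z$, and
then take the residue of its symbol. Modulo $n$,
\eqref{introidentity} makes the tower
$\cdots\to\Aff^1\to\Aff^1$ of multiplications by $\lambda_n$
pro-contractible, much as in the continuous $K$-theory of
Kerz--Saito--Tamme \cite{KST19}. A bar construction then shows that
the structure sheaf and its completion have the same motive modulo
$n$. This replaces the contractibility of affine space in the argument
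of Morel and Voevodsky.

\subsection*{Notation}
Schemes and formal schemes are quasi-compact and quasi-separated, and
smooth morphisms are finitely presented. We write $\Hom$ for homotopy
classes of maps and $\map$ for mapping spectra. The cofiber of
multiplication by $n$ on $E$ is $E/n$; it is killed by $n^2$. The
full subcategory of $n$-complete objects of $\mathcal C$ is
$\mathcal C^\wedge_n$.

\section{Preliminaries}\label{prelim}

\subsection{Motivic spectra}

We use the Nisnevich version of $\MS(S)$, as in \cite{AHI24}. One
starts with Nisnevich sheaves of spectra on the category $\Sm_S$ of
smooth $S$-schemes and makes the squares
\begin{equation}\label{blowup}
\begin{tikzcd}
 \PP^{d-1}_X\arrow[r]\arrow[d]&\Bl_0\Aff^d_X\arrow[d]\\
 X\arrow[r,"0"]&\Aff^d_X
\end{tikzcd}
\qquad(X\in\Sm_S,\ d\geq1)
\end{equation}
cocartesian. One then inverts the reduced projective line under the
tensor product. We write $M$ for the canonical functor from presheaves
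of spaces, or of spectra, to $\MS(S)$. It is symmetric monoidal and
preserves colimits. Put
\[
 \tM(X)=\fib\bigl(\pi\colon M(X)\to\one\bigr),\qquad T=\tM(\PP^1),
\]
and let $M(X/V)$ be the cofiber of $M(V)\to M(X)$ for an open
$V\subset X$. A section $a$ of $X$ gives a morphism
$(a)\colon\one\to M(X)$.

By construction, $M\colon\Sm_S\to\MS(S)$ is the universal symmetric
monoidal functor to a stable presentably symmetric monoidal
$\infty$-category that satisfies Nisnevich descent, makes
\eqref{blowup} cocartesian, and makes $T$ invertible. The objects
$T^{\otimes q}\otimes M(X)$, for $q\in\Z$, are compact generators.
For $Y\in\Sm_S$, morphisms $\one\to E_Y$ in $\MS(Y)$ correspond to
morphisms $M(Y)\to E$ in $\MS(S)$. For an open immersion
$j\colon U\to S$, we have $j_\sharp j^*E=M(U)\otimes E$.

We need the following case of $\PP$-homotopy invariance
\cite[Theorem~4.1]{AHI25}. For an invertible sheaf $L$ on $S$, the
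open immersion $\mathbb V(L)\to\PP(L\oplus\cO)$ is homotopic in
$\MS(S)$ to the constant map with value $0$, by a homotopy that is
functorial in the pair $(S,L)$.

For a unit $u$, we also write $\mu_u$ for multiplication by $u$ on
$\PP^1$ and on $\Gm$.

\begin{lemma}\label{retraction}
\leavevmode
\begin{enumerate}[label=\textup{(\arabic*)}]
\item The morphism $T\to M(\PP^1/\Aff^1)$ has a retraction that is
compatible with base change and commutes with $\mu_u$ for every unit
$u$ on the base.
\item The morphism $M(\Gm)\to M(\Aff^1)$ has a section.
\end{enumerate}
\end{lemma}

\begin{proof}
The homotopy above gives a null-homotopy of
$\tM(\mathbb V(L))\to\tM(\PP(L\oplus\cO))$, and hence a retraction of
the map to its cofiber. Both are functorial in $(S,L)$. Taking $L=\cO$
and its automorphism $u$ proves (1).

The morphism $M(\Aff^1)\to M(\PP^1)$ equals $(0)\pi$. Evaluating at
$1$ gives $(0)=(1)$ in $M(\PP^1)$, so this morphism also equals
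$(1)\pi$. It therefore becomes zero in
$M(\PP^1/(\PP^1\setminus0))\simeq M(\Aff^1/\Gm)$, which proves (2).
\end{proof}

We will use the following elementary fact twice.

\begin{lemma}\label{nilpotence}
In a stable $\infty$-category, consider objects with filtrations
$0=F_0\to F_1\to\dots\to F_e$. A composite of $e$ filtered morphisms,
each of which is zero on every graded piece, is zero on $F_e$.
\end{lemma}

\begin{proof}
For one such morphism, $F_i\to F'_i\to F'_i/F'_{i-1}$ is zero. Hence
$F_i\to F'_i$ factors through $F'_{i-1}$. Apply this $e$ times.
\end{proof}

\subsection{Formal schemes}\label{formal}

Let $S$, $Z$, $U$ and $n$ be as in Theorem~\ref{main}, and let $I$ be
the ideal of $Z$. A smooth formal $\hS$-scheme is a compatible system
of smooth schemes over the thickenings $V(I^m)$. These form a category
$\Sm_{\hS}$. A Nisnevich cover in it is an \'etale family which is a
Nisnevich cover over $Z$. We define $\MS(\hS)$ by the construction
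above, using completed affine and projective spaces. It has the same
universal property, and $c^*$ is the functor induced by
$X\mapsto\widehat X$.

Smooth and \'etale schemes lift Zariski locally along a closed
immersion, by lifting a standard presentation. Consequently every
object of $\Sm_{\hS}$ is a finite union of opens of the form
$\widehat X$ with $X\in\Sm_S$.

\begin{lemma}\label{completion}
Let $\Spec R\in\Sm_S$, and let $\widehat R$ be the $I$-adic completion
of $R$. The kernel and the cokernel of $R\to\widehat R$ are uniquely
$2n$-divisible.
\end{lemma}

\begin{proof}
Put $J=IR$, and let $C$ be the cone of $R\to\widehat R$. We have
$C\otimes_R^{\mathrm L}R/J^m=0$ for all $m$. If $R$ is noetherian,
this follows from the flatness of $\widehat R$. If $J$ is invertible,
it holds because $J^m\otimes_R\widehat R\to\widehat R$ is injective
with cokernel $R/J^m$. Since $2n$ is invertible on $U$, some $J^m$ is
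contained in $2nR$. The two homology modules of the complex
$[R\xrightarrow{2n}R]$ are thus $R/J^m$-modules. Its tensor product
with $C$ therefore vanishes, so $2n$ acts invertibly on $C$.
\end{proof}

Let $\cQ$ be the quotient of $\MS(S)$ by the localizing tensor ideal
generated by $M(U)$ and $\one[1/n]$. The right adjoint of the quotient
functor identifies $\cQ$ with the full subcategory of $n$-complete
objects $E$ such that $j^*E=0$. We write $M_\cQ$ for the composite of
$M$ with the quotient functor.

By a \emph{special stalk} of a presheaf on $\Sm_S$ we mean its
Nisnevich stalk at a point lying over $Z$ of a smooth $S$-scheme.

\begin{lemma}\label{stalks}
If a morphism $F\to G$ of presheaves of sets on $\Sm_S$ is bijective
on special stalks, then $M_\cQ(F)\to M_\cQ(G)$ is an isomorphism.
\end{lemma}

\begin{proof}
The projection $F\times U\to F$ is a monomorphism. Hence the homotopy
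pushout $F^\flat=F\sqcup_{F\times U}U$ is a presheaf of sets. Its
value is a point on $U$-schemes and is that of $F$ on all other
schemes. The objects $M(F\times U)$ and $M(U)$ vanish in $\cQ$, so
$M_\cQ(F)\simeq M_\cQ(F^\flat)$. The morphism $F^\flat\to G^\flat$ is
bijective on all stalks, so it becomes an isomorphism after Nisnevich
sheafification; see \cite[Appendix~A]{BH21} for the non-noetherian
case.
\end{proof}

\section{The motive of the affine line}\label{line}

In this section $S$ is arbitrary. We denote by $y$ the coordinate on
$\Aff^1\subset\PP^1$ and put $t=1/y$.

\begin{proposition}\label{identity}
Let $n\geq1$ and $a\in\lambda_n\cO(S)$. Then $(a)-(0)$ is divisible by
$n$ in $\Hom(\one,M(\Aff^1))$. In particular, there is an endomorphism
$\beta_n$ satisfying \eqref{introidentity}.
\end{proposition}

\begin{proof}
The second assertion is the first for $S=\Spec\Z[x]$ and
$a=\lambda_nx$. To prove the first, we express $(a)$ as a residue at
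infinity of the unit $y-a$.

\medskip
\noindent\textit{Step 1: Symbols.}
The group $\mathrm{PGL}_2(S)$ acts on $T$. Since $T$ is invertible,
this action is a homomorphism to the units of the commutative ring
$\Hom(\one,\one)$. Let $\langle u\rangle$ be the image of $\mu_u$.
The inversion $y\mapsto1/y$ conjugates $\mu_u$ to $\mu_{u^{-1}}$, so
\begin{equation}\label{square}
 \langle u^2\rangle=1 .
\end{equation}

Put $Q_\infty=M(\PP^1/\Aff^1)$ and $Q_0=M(\PP^1/(\PP^1\setminus0))$,
and let $q_\infty$ and $q_0$ be the canonical morphisms from $T$ to
these objects. Let $r_\infty$ be the retraction of $q_\infty$ from
Lemma~\ref{retraction}(1). Conjugating it by the inversion gives a
retraction $r_0$ of $q_0$, which also commutes with every $\mu_u$.
Zariski descent identifies $M(\PP^1/\Gm)$ with $Q_0\oplus Q_\infty$.
We obtain a cofiber sequence
\[
 T\xrightarrow{(q_0,q_\infty)}Q_0\oplus Q_\infty
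 \xrightarrow{\ \partial\ }\Sigma\tM(\Gm),
\]
which is split. There is thus a unique morphism
$\kappa\colon\Sigma\tM(\Gm)\to T$ with
\begin{equation}\label{kappa}
 \kappa\partial=(-r_0,r_\infty).
\end{equation}
By uniqueness, $\kappa$ is compatible with base change and
$\kappa\mu_u=\langle u\rangle\kappa$.

For a unit $g$ on a scheme $Y$, define
\[
 [g]=\kappa\circ\Sigma\bigl((g)-(1)\bigr)\colon\Sigma\one\to T
 \quad\text{in }\MS(Y).
\]
The equality $(gh)-(1)=\bigl((g)-(1)\bigr)+\mu_g\bigl((h)-(1)\bigr)$
gives the relation
\begin{equation}\label{cocycle}
 [gh]=[g]+\langle g\rangle[h],
\end{equation}
familiar from Milnor--Witt $K$-theory \cite{Mo12}. By \eqref{square}
and \eqref{cocycle},
\begin{equation}\label{power}
 [v^{2n}h]=n[v^2]+[h]
\end{equation}
for all units $v$ and $h$. When $Y$ is smooth over $S$, we regard
$[g]$ as a morphism $\Sigma M(Y)\to T$ in $\MS(S)$.

\medskip
\noindent\textit{Step 2: Residues at infinity.}
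By a neighborhood of infinity we mean an \'etale morphism
$V\to\PP^1_S$ which is an isomorphism over the section $\infty$. Put
$V^\circ=V\setminus\infty$. Nisnevich excision gives a morphism
\[
 \ell_V\colon T\xrightarrow{q_\infty}Q_\infty\simeq M(V/V^\circ)
 \longrightarrow\Sigma M(V^\circ).
\]
Its composite with $\Sigma M(V^\circ)\to\Sigma M(\Aff^1)$ is zero,
because $q_\infty$ factors through $M(\PP^1)$. For
$\xi\colon\Sigma M(V^\circ)\to T$, consider the composite
\[
 T\xrightarrow{\ell_V}\Sigma M(V^\circ)
 \xrightarrow{(\id,y)}\Sigma M(V^\circ)\otimes M(\Aff^1)
 \xrightarrow{\xi\otimes\id}T\otimes M(\Aff^1).
\]
Cancelling $T$, we obtain an element
$\Res(\xi)\in\Hom(\one,M(\Aff^1))$. It is linear in $\xi$ over
$\Hom(\one,\one)$ and compatible with base change. It does not change
when $V$ is replaced by a finer neighborhood. If $u$ is a unit on $S$,
then $[u]$ factors through $\Sigma\one$, so the vanishing just noted
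gives
\begin{equation}\label{constant}
 \Res[u]=0 .
\end{equation}

\medskip
\noindent\textit{Step 3: The residue of $y-a$.}
Take $V=\PP^1\setminus0$, so that $V^\circ=\Gm$, and put
$\zeta=\Res[y]$. We claim that $\zeta=(0)$.

The morphism $M(V/V^\circ)\to M(\PP^1/\Gm)$ is the inclusion of the
summand $Q_\infty$. Hence $\ell_V=\partial\circ(0,q_\infty)$, and
\eqref{kappa} gives
\[
 \pi\zeta=[y]\circ\ell_V=r_\infty q_\infty=\id .
\]
Let $u$ be a unit on $S$. The automorphism $\mu_u$ of $\PP^1$
preserves $V$ and $\infty$, so
$\ell_V\circ\langle u\rangle=\mu_u\circ\ell_V$. Using this, and then
\eqref{cocycle} and \eqref{constant}, we find
\[
 \langle u\rangle\zeta=\mu_u\circ\Res[uy]
 =\langle u\rangle\,\mu_u\circ\zeta .
\]
Thus $\mu_u\zeta=\zeta$, and the same holds after any base change.

Now consider the morphism
\[
 \varphi\colon M(\Aff^1)\xrightarrow{\id\otimes\zeta}
 M(\Aff^1\times\Aff^1)\xrightarrow{\mathrm{mult}}M(\Aff^1).
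\]
The invariance of $\zeta$, applied to the universal unit over the base
$\Gm$, says that $\varphi$ and $\zeta\pi$ agree on $M(\Gm)$. By
Lemma~\ref{retraction}(2), they are equal. Composing with $(0)$ gives
\[
 \zeta=\varphi\circ(0)=\mu_0\zeta=(0)\pi\zeta=(0),
\]
as claimed.

Let $a\in\cO(S)$ be arbitrary. The translation
$\tau\colon y\mapsto y+a$ fixes $\infty$ and carries
$\PP^1\setminus0$ to $\PP^1\setminus a$. It acts on $T$ by a unit
$\epsilon$ of $\Hom(\one,\one)$, and
$\ell_{\PP^1\setminus a}\circ\epsilon=\tau\circ\ell_{\PP^1\setminus0}$.
Therefore
\begin{equation}\label{cauchy}
 \epsilon\Res[y-a]=\tau\circ\Res[y]=(a).
\end{equation}

\medskip
\noindent\textit{Step 4: Extraction of the root.}
Put $N=2n$ and $\rho=\prod_{p\mid N}p$, and write $a=N\rho b$. Define
\[
 P(z)=\frac{(1+\rho z)^N-1}{N\rho}.
\]
The coefficient of $z^i$ in $P$, for $i\geq1$, is
\[
 \binom Ni\frac{\rho^{i-1}}N=\binom{N-1}{i-1}\frac{\rho^{i-1}}i .
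\]
The left side is integral at the primes not dividing $N$. The right
side is integral at the primes dividing $N$, since $v_p(i)\leq i-1$.
Hence $P\in z+z^2\Z[z]$.

Let $V$ be the open subscheme of $\{P(z)=-bt\}\subset\Aff^2_S$ on
which $P'(z)$, $P(z)/z$ and $v=1+\rho z$ are invertible. It is \'etale
over the $t$-line $\PP^1\setminus0$, and its fiber over $t=0$ is the
section $z=0$. So $V$ is a neighborhood of infinity. On $V$ we have
$v^N=1-at$. Thus $V$ refines both $\PP^1\setminus0$ and
$\PP^1\setminus a$, and $y-a=v^{2n}y$ on $V^\circ$. By \eqref{power}
and \eqref{cauchy},
\[
 \epsilon^{-1}(a)=n\Res[v^2]+(0).
\]
Apply $\id-\mu_0$ and multiply by $\epsilon$. The result is
\[
 (a)-(0)=n\,\epsilon\,(\id-\mu_0)\Res[v^2].\qedhere
\]
\end{proof}

\begin{corollary}\label{invertible}
If $2n$ is invertible on $S$, then $n$ acts invertibly on
$\tM(\Aff^1)$, and $\MS(S)^\wedge_n=\SH(S)^\wedge_n$.
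\end{corollary}

\begin{proof}
On the summand $\tM(\Aff^1)$, the morphism $\mu_0$ is zero and
$\mu_{\lambda_n}$ is an automorphism. The first assertion now follows
from \eqref{introidentity}. An object on which $n$ is invertible has
no nonzero morphism to an $n$-complete object. Hence every
$n$-complete object is $\Aff^1$-invariant.
\end{proof}

\begin{example}\label{sharp}
The exponent of each odd prime in $\lambda_n$ is the smallest
possible. For a ring $R$ and $m\geq2$, the functor
$X\mapsto K(X\otimes\Z[t]/t^m)$ is represented in $\MS(R)$ by a direct
image of the $K$-theory spectrum. Pull back the class of $1-yt$ in
$K_1$, take the determinant, and divide by the constant term. This
gives a homomorphism
\begin{equation}\label{chi}
 \chi\colon\Hom(\one,M(\Aff^1))\longrightarrow1+tR[t]/t^m,
 \qquad\chi\bigl((a)\bigr)=1-at .
\end{equation}
Let $p\mid n$, $R=\Z$ and $m=p+1$. If $(a)-(0)$ is divisible by $n$,
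then the coefficient of $t^p$ in $(1-at)^{1/n}$ is integral. Its
$p$-adic valuation is $p\bigl(v_p(a)-v_p(n)\bigr)-1$. Hence
$v_p(a)\geq v_p(n)+1$.
\end{example}

\section{Completing the structure sheaf}\label{completing}

\subsection{Presheaves of modules}

Nisnevich sheaves on $\Sm_S$ are the same as Nisnevich sheaves on its
full subcategory $\Sm_S^{\mathrm{aff}}$ of affine schemes
\cite[\S3.3]{AHW17}. Hence $M$ factors through restriction to
$\Sm_S^{\mathrm{aff}}$, by a symmetric monoidal functor that preserves
colimits. We denote this functor by $M$ as well. For a presheaf of
$\cO$-modules $A$, we write $M(A)$ for the motive of its underlying
presheaf of sets. In particular $M(\cO)=M(\Aff^1)$.

\begin{proposition}\label{modules}
Let $\phi\colon A\to B$ be a morphism of presheaves of $\cO$-modules
on $\Sm_S^{\mathrm{aff}}$ whose kernel and cokernel are uniquely
$2n$-divisible. Then $M(A)/n\to M(B)/n$ is an isomorphism in $\MS(S)$.
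\end{proposition}

\begin{proof}
Consider the presheaf of connective spectra
\[
 D=\cofib\bigl(\Sigma^\infty_+A\to\Sigma^\infty_+B\bigr)/n .
\]
We must show that $M(D)=0$. Put $\lambda=\lambda_{n^2}$. It has the
same prime factors as $2n$.

\medskip
\noindent\textit{Step 1: Scaling by $\lambda$.}
Scalar multiplication on $A$ and $B$ gives a morphism
$M(\Aff^1)\otimes M(D)\to M(D)$. Its restriction along $(a)$ is the
endomorphism $\mu_a$ of $M(D)$ induced by scaling by $a$. By
Proposition~\ref{identity}, $(\lambda)-(0)$ is divisible by $n^2$,
which kills $M(D)$. Hence $\mu_\lambda=\mu_0$ on $M(D)$. As an
endomorphism of the arrow $\phi$, scaling by $0$ factors through the
identity arrow of the zero module. Therefore
\begin{equation}\label{null}
 \mu_\lambda=0\quad\text{on }M(D).
\end{equation}

\medskip
\noindent\textit{Step 2: A tower of resolutions of $D$.}
For $k\geq0$, multiplication by $\lambda^k$ is a quasi-isomorphism of
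the complex $[A\to B]$. Equivalently, the sequence of presheaves
\[
 0\longrightarrow A\xrightarrow{(\lambda^k,-\phi)}A\oplus B
 \xrightarrow{(\phi,\lambda^k)}B\longrightarrow0
\]
is exact. Let $A$ act on $A$ through $\lambda^k$ and on $B$ through
$\phi$, and form the two-sided bar construction
\[
 X^k_q(B)=A\times A^q\times B\qquad(q\geq0).
\]
By exactness, this is the \v Cech nerve of the surjection
$(a,b)\mapsto\phi(a)+\lambda^kb$. Its realization is therefore $B$.
The formula
\[
 (a,a_1,\dots,a_q,b)\longmapsto
 (a,\lambda a_1,\dots,\lambda a_q,\lambda b)
\]
defines a simplicial morphism $X^{k+1}_\bullet(B)\to X^k_\bullet(B)$
over $B$.

The same construction applies to the identity of $A$, and $\phi$
induces a morphism of towers $X^k_\bullet(A)\to X^k_\bullet(B)$. Take
suspension spectra and cofibers, and reduce modulo $n$. We obtain a
tower of simplicial presheaves of spectra $D^k_\bullet$ over $D$, each
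with realization $D$, such that
\[
 D^k_q=\Sigma^\infty_+(A^{q+1})\otimes D .
\]
The transition morphism $D^{k+1}_q\to D^k_q$ is the tensor product of
an endomorphism of the first factor with $\mu_\lambda$. By
\eqref{null}, its image under $M$ is zero.

\medskip
\noindent\textit{Step 3: Passage to skeleta.}
Let $F^k_e$ be the $e$-th skeleton in the realization of the
semisimplicial object underlying $D^k_\bullet$. It is filtered, with
graded pieces $\Sigma^qD^k_q$ for $0\leq q\leq e$. By
Lemma~\ref{nilpotence}, the morphism $M(F^{e+1}_e)\to M(F^0_e)$ is
zero. Hence so is $M(F^{e+1}_e)\to M(D)$. On the other hand, the
cofiber of $F^{e+1}_e\to D$ is built from the $\Sigma^qD^{e+1}_q$ with
$q>e$. It is thus $(e+1)$-connective on every affine scheme.

Write $D$ as a filtered colimit of presheaves $K_\alpha$, each built
from finitely many shifts of representable presheaves. If these shifts
are at most $e$, then $K_\alpha\to D$ lifts to $F^{e+1}_e$. Thus every
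morphism $M(K_\alpha)\to M(D)$ is zero. A morphism from a compact
object of $\MS(S)$ to $M(D)$ factors through some $M(K_\alpha)$, so it
is zero too. Since $\MS(S)$ is compactly generated, $M(D)=0$.
\end{proof}

\subsection{Smooth schemes}

We return to the setting of \S\ref{formal}. For a presheaf $F$ on
$\Sm_{\hS}$, let $\gamma_*F$ be the presheaf $W\mapsto F(\widehat W)$
on $\Sm_S$. The functor $\gamma_*$ preserves limits and colimits. Its
left adjoint $\gamma^*$ sends $X$ to $\widehat X$ and preserves finite
products.

\begin{proposition}\label{smooth}
For $X\in\Sm_S$, the unit $X\to\gamma_*\widehat X$ induces an
isomorphism
\[
 M_\cQ(X)\xrightarrow{\ \sim\ }M_\cQ(\gamma_*\widehat X).
\]
\end{proposition}

\begin{proof}
Following \cite[\S3.2]{MV99}, we work over the presheaf $X_0$ whose
sections over $W$ are the $S$-morphisms $W_Z\to X$. Both $X$ and
$\gamma_*\widehat X$ map to it. For $\sigma\in X_0(W)$, put
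\[
 \Phi(X,\sigma)=W\times_{X_0}X,\qquad
 \widehat\Phi(X,\sigma)=W\times_{X_0}\gamma_*\widehat X .
\]
Call $\sigma$ \emph{good} if it factors through an open $X'\subset X$
with an \'etale morphism $h\colon X'\to\Aff^d_S$ such that $h\sigma$
extends to $W$. Good sections form a subpresheaf $G\subset X_0$.
Every section becomes good on a small affine neighborhood of any given
point of $W_Z$. Thus $G\to X_0$ is bijective on special stalks, and by
Lemma~\ref{stalks} we may pull back both $X$ and $\gamma_*\widehat X$
to $G$. Now write $G$ as a colimit of representable presheaves.
Colimits of presheaves are universal, and $M_\cQ$ preserves them. It
therefore suffices to prove that $M_\cQ$ inverts
$\Phi(X,\sigma)\to\widehat\Phi(X,\sigma)$ for good $\sigma$.

Let $f\colon Y'\to Y$ be an \'etale morphism in $\Sm_S$, and let
$\sigma\colon W_Z\to Y'$. Then
$\widehat\Phi(Y',\sigma)\to\widehat\Phi(Y,f\sigma)$ is an isomorphism,
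by unique lifting along nilpotent thickenings. The morphism
$\Phi(Y',\sigma)\to\Phi(Y,f\sigma)$ is bijective on special stalks,
because a henselian local ring is henselian along every proper ideal.
Applying this to $X'\to X$ and to $h$, we reduce to the case where
$X=\Aff^d_S$ and $\sigma$ extends to $W$.

Translation by such an extension identifies our morphism, on affine
schemes, with
\[
 W\times A^d\longrightarrow W\times B^d,\qquad
 A=\ker(\cO\to\cO/I),\quad B=\ker(\widehat\cO\to\cO/I).
\]
Here $\widehat\cO$ is the presheaf $\Spec R\mapsto\widehat R$. The
morphism $A\to B$ has the same kernel and cokernel as
$\cO\to\widehat\cO$. By Lemma~\ref{completion} and
Proposition~\ref{modules}, $M_\cQ(A)\to M_\cQ(B)$ is an isomorphism.
The assertion follows because $M_\cQ$ is symmetric monoidal.
\end{proof}

\section{Comparison with formal motivic spectra}\label{comparison}

\subsection{Proof of the main theorem}

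\begin{proof}[Proof of Theorem~\ref{main}]
Part (1) is Corollary~\ref{invertible}. The completion of $U$ is
empty, so $c^*$ induces a symmetric monoidal functor
\[
 \bar c\colon\cQ\longrightarrow\MS(\hS)^\wedge_n .
\]
We construct an inverse. The functor $M_\cQ\gamma_*$ on presheaves on
$\Sm_{\hS}$ is symmetric monoidal and preserves colimits. We first
check that it inverts every Nisnevich covering sieve
$\mathcal R\subset\fX$.

Let $\widehat W\to\fX$ be a morphism, and let $w\in W_Z$. The pullback
of the cover has a member $\fV\to\widehat W$ with a point over $w$
having the same residue field. Near this point, the \'etale
$W_Z$-scheme $\fV_Z$ lifts to an \'etale $W$-scheme $V$, and
$\widehat V$ maps to $\fV$ over $\widehat W$. Thus the given section
of $\gamma_*\fX$ lies in $\gamma_*\mathcal R$ on a Nisnevich
neighborhood of $w$. The monomorphism
$\gamma_*\mathcal R\to\gamma_*\fX$ is therefore bijective on special
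stalks, and Lemma~\ref{stalks} applies.

By Proposition~\ref{smooth}, the unit gives a symmetric monoidal
isomorphism $M_\cQ(X)\simeq M_\cQ(\gamma_*\widehat X)$ of functors on
$\Sm_S$. Hence $M_\cQ\gamma_*$ makes the reduced formal projective
line invertible. It also makes the formal squares \eqref{blowup}
cocartesian, since each of them is the product of a formal scheme with
the completion of an algebraic square. The universal property now
gives a symmetric monoidal colimit-preserving functor
$\MS(\hS)\to\cQ$. It kills $\one[1/n]$, so it induces
\[
 \Psi\colon\MS(\hS)^\wedge_n\longrightarrow\cQ,
 \qquad\Psi M(\fX)=M_\cQ(\gamma_*\fX).
\]
Proposition~\ref{smooth} and the universal property of $\MS(S)$ give
$\Psi\bar c\simeq\id$.

The counit $\gamma^*\gamma_*\fX\to\fX$ induces a symmetric monoidal
transformation $\bar c\,\Psi M(\fX)\to M(\fX)$ in
$\MS(\hS)^\wedge_n$. For $\fX=\widehat X$ it is an isomorphism, by the
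triangle identity and Proposition~\ref{smooth}. Both sides satisfy
Zariski descent. Every $\fX$ is a finite union of opens of the form
$\widehat X$, and their intersections are again of this form. Hence
the transformation is an isomorphism for all $\fX$, and the universal
property gives $\bar c\,\Psi\simeq\id$.

Thus $\bar c$ is an equivalence. Its right adjoint is the restriction
of $c_*$, which proves (2). For (3), put
$C=\cofib(j_\sharp j^*E\to E)/n$. Then $C$ lies in $\cQ$, and
$c^*C=c^*E/n$ is $n$-complete. The unit $C\to c_*c^*E/n$ is therefore
an isomorphism.
\end{proof}

For an $S$-scheme $Y$ and $E\in\MS(S)$, write $E(Y)=\map(\one,E_Y)$.

\begin{corollary}\label{gluing}
In Theorem~\ref{main}, let $S=\Spec R$ with $R$ excellent. Put
$S'=\Spec\widehat R$ and $U'=U\times_SS'$. For every $E\in\MS(S)$, the
square
\[
\begin{tikzcd}
 E(S)/n\arrow[r]\arrow[d]&E(S')/n\arrow[d]\\
 E(U)/n\arrow[r]&E(U')/n
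\end{tikzcd}
\]
is cartesian.
\end{corollary}

\begin{proof}
Put $F=\fib(E\to j_*j^*E)/n$, so that $F(S)$ is the fiber of the left
vertical map. By Popescu's theorem \cite{Po86}, $S'$ is a cofiltered
limit of smooth affine $S$-schemes $S_\alpha$. By the universal
property, $\MS(S')$ is the colimit of the compactly generated
categories $\MS(S_\alpha)$. Mapping spectra out of compact objects are
thus the colimits of those over the $S_\alpha$, and the same holds
over $U$. Since $j_*$ commutes with smooth base change, it follows
that it commutes with base change to $S'$. Hence $F(S')$ is the fiber
of the right vertical map.

The schemes $S$ and $S'$ have the same formal completion. The objects
$F$ and $F_{S'}$ are $n$-complete and vanish on $U$ and $U'$.
Theorem~\ref{main} therefore identifies both $F(S)$ and $F(S')$ with
$\map(\one,c^*F)$.
\end{proof}

The gluing functor of the recollement is the $n$-completion of
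$c^*j_*$. We compute it on \'etale cohomology.

\begin{proposition}\label{nearby}
In Theorem~\ref{main}, let $S$ be noetherian of finite dimension. Let
$H\in\SH(U)$ represent \'etale cohomology with coefficients in the
Tate twists of $\Lambda=\Z/n\Z$. For $X\in\Sm_S$,
\[
 \map\bigl(M(\widehat X),c^*j_*H\bigr)\simeq
 R\Gamma_{\et}(X_Z,i^*Rj_*\Lambda),
\]
where, on the right, $i$ and $j$ are the inclusions of $X_Z$ and $X_U$
in $X$.
\end{proposition}

\begin{proof}
Regard $E=j_*H$ as a symmetric $T$-spectrum of Nisnevich sheaves
\cite[\S1]{AI22}. Its terms are
$E_q(X)=R\Gamma_{\et}(X_U,\Lambda(q))[2q]$. Let $G_q$ be the cofiber
of $\Sigma^\infty_+U\otimes E_q\to E_q$ in Nisnevich sheaves. There is
a natural morphism
\[
 G_q(X)\longrightarrow R\Gamma_{\et}(X_Z,i^*Rj_*\Lambda(q))[2q].
\]
Both sides vanish on $U$-schemes. They agree on special stalks,
because the \'etale cohomology of a henselian local scheme is that of
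its closed point. The morphism is therefore an isomorphism.

By proper base change, the right side inherits blow-up excision and
the formula for $\PP^1$ from \'etale cohomology over $U$. So $(G_q)$
is already a motivic spectrum, and it is the cofiber of
$j_\sharp j^*E\to E$ in $\MS(S)$. This cofiber and $c^*E$ are killed
by $n$, hence $n$-complete. Theorem~\ref{main}(2) identifies the
cofiber with $c_*c^*E$.
\end{proof}

\subsection{Congruent formal schemes}

\begin{proof}[Proof of Theorem~\ref{congruence}]
An object of the form $E/p^r$ is killed by $p^r$ if $p$ is odd, and by
$2^{r+1}$ if $p=2$. In $\Z_{(p)}$, the number $p^s$ is a unit multiple
of $\lambda_{p^r}$ in the first case and equals $\lambda_{2^{r+1}}$ in
the second. As in the proof of \eqref{null},
Proposition~\ref{identity} gives
\begin{equation}\label{ball}
 \mu_{p^s}=0\quad\text{on }\tM(\widehat\Aff^d)/p^r .
\end{equation}

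Put $m=2es+1$, and let $g$ be an isomorphism from $\fX$ to $\fY$
modulo $p^m$. For $1\leq k\leq m$, let $P_k\subset\fX\times\fY$ be the
subpresheaf of pairs $(x,y)$ with $g(x)\equiv y$ modulo $p^k$. Put
\[
 K_k=\fib\bigl(M(P_k)\to M(\fX)\bigr)/p^r .
\]
We claim that $K_{k+es}\to K_k$ is zero whenever $k+es\leq m$.

Let $\fV_1,\dots,\fV_e$ be the given cover. The open $\fV'_i$ of $\fY$
corresponding to $\fV_i$ is affine. Lifting coordinates, we find
\'etale morphisms $h\colon\fV_i\to\widehat\Aff^d$ and
$h'\colon\fV'_i\to\widehat\Aff^d$ with $h'g\equiv h$ modulo $p^m$.
Since $h'$ is \'etale and $p$ is not a zero divisor, the formula
\[
 (x,y)\longmapsto\bigl(x,\ p^{-k}(h'(y)-h(x))\bigr)
\]
identifies the part of $P_k$ over $\fV_i$ with
$\fV_i\times\widehat\Aff^d$. The inclusion $P_{k+s}\subset P_k$
becomes $\id\times\mu_{p^s}$. Filter $K_k$ by restricting to the opens
$\fV_{\leq i}=\fV_1\cup\dots\cup\fV_i$. By Zariski descent, the graded
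pieces are
\[
 M\bigl(\fV_i/(\fV_i\cap\fV_{\leq i-1})\bigr)\otimes
 \tM(\widehat\Aff^d)/p^r .
\]
By \eqref{ball}, the morphism $K_{k+s}\to K_k$ is zero on each of
them. Lemma~\ref{nilpotence} proves the claim.

For $E\in\MS(\hS)$, let $J(E)$ be the image of
\[
 \Hom\bigl(E,M(P_{es+1})/p^r\bigr)\longrightarrow
 \Hom\bigl(E,M(P_1)/p^r\bigr).
\]
The natural map $J(E)\to\Hom(E,M(\fX)/p^r)$ is injective, because
$K_{es+1}\to K_1$ is zero. It is surjective, because the boundary
morphism $M(\fX)/p^r\to\Sigma K_{es+1}$ factors through the zero
morphism $\Sigma K_{2es+1}\to\Sigma K_{es+1}$. Thus $M(\fX)/p^r$
represents $J$ on the homotopy category. The situation is symmetric in
$\fX$ and $\fY$, so $M(\fY)/p^r$ represents $J$ as well.
\end{proof}

\begin{corollary}\label{supports}
Let $X,Y\in\Sm_S$ be such that $\widehat X$ and $\widehat Y$ satisfy
the hypotheses of Theorem~\ref{congruence}. For every $E\in\MS(S)$,
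\[
 \fib\bigl(E(X)\to E(X[1/p])\bigr)/p^r\simeq
 \fib\bigl(E(Y)\to E(Y[1/p])\bigr)/p^r .
\]
\end{corollary}

\begin{proof}
By Theorem~\ref{main}(2), the $p$-completion of
$\fib(E\to j_*j^*E)$ has the form $c_*F$. The left side is then
$\Sigma\map(M(\widehat X)/p^r,F)$, and similarly for the right side.
Apply Theorem~\ref{congruence}.
\end{proof}

\subsection{The hypotheses}

\begin{example}\label{necessary}
Let $S=\Spec R$. Restriction to the schemes $\Spec R/I^k$ defines the
homomorphism \eqref{chi} on $\MS(\hS)$, with $\widehat R$ in place of
$R$. We use it to rule out three variants of Theorem~\ref{main}.

\begin{enumerate}[label=(\arabic*)]
\item \emph{One cannot replace $\hS$ by $Z$.} Let $R=\Z_p$, $I=(p)$
and $n=p$. By the calculation in Example~\ref{sharp}, $(p)-(0)$ is not
divisible by $p$ in $\MS(\Spf\Z_p)$. It thus defines a nonzero
morphism $\one\to M(\widehat\Aff^1)/p$, which vanishes over $\F_p$.

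\item \emph{The theorem fails with integral coefficients.} Suppose
that $R$ is countable. The quotient of $\MS(S)$ by the ideal generated
by $M(U)$ is obtained from symmetric $T$-spectra of presheaves on a
countable category by killing countably many compact objects. Its
groups of morphisms between compact objects are therefore countable.
Now take $R=\Z_{(p)}$ and $I=(p)$. The homomorphism $\chi$
distinguishes the uncountably many morphisms $(a)$, $a\in\Z_p$, in
$\MS(\hS)$. So the quotient is not equivalent to $\MS(\hS)$ under
$c^*$.

\item \emph{A hypothesis on $U$ is needed.} Take $R=\F_p[x]$, $I=(x)$
and $n=p$. The coefficient of $t$ in $\chi$ shows that the morphisms
$(a)$, for $a\in\F_p[[x]]$, remain distinct in
$\Hom(\one,M(\widehat\Aff^1)/p)$. This group is thus uncountable,
while the corresponding group in $\cQ$ is countable.
\end{enumerate}
\end{example}

\end{document}
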